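\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\di}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Spectral criteria for linearized Vlasov--Poisson]
{A short proof of the spectral criteria for the linearized
Vlasov--Poisson equation around isotropic galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Moreno, Rioseco and Van Den Bosch
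on the radial spectrum of the linearized gravitational Vlasov--Poisson
equation, external potential included. The number of oscillating modes is
bounded by Bessel's inequality, and their existence follows from one
explicit trial function. No Birman--Schwinger operator is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns radial perturbations of a galaxy whose distribution
function decreases with the particle energy. Moreno, Rioseco and Van Den
Bosch \cite{MRV} proved two theorems in this setting. The first says that
self-gravitation is a relatively trace class perturbation of the transport
part. The second bounds the number of oscillating modes when an explicit
integral converges, and produces such a mode when a related integral
diverges. Our aim is to prove both by elementary means.

\medskip

Oscillating modes have mostly been studied through the Birman--Schwinger
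principle. Mathur \cite{Mathur} introduced it in this problem, and it was
made rigorous by Had\v zi\'c, Rein and Straub \cite{HRS} and by Kunze
\cite{Kunze}. Existence results close to the one below are
\cite[Theorem 8.15]{HRS}, \cite[Corollary 4.16]{Kunze} and, for a fixed
modulus of the angular momentum, \cite{HRSS}. A criterion in terms of
macroscopic quantities is \cite[Corollary 2.2]{Kunze}. We refer also to
\cite[Section 5.4]{StraubThesis} and to the overview in \cite{StraubNum}.
In plane symmetry, the absolutely continuous spectrum is analyzed by Weder
\cite{Weder}.

In \cite{MRV}, eigenvalues are counted by following the eigenvalue curves
of a family of Birman--Schwinger operators. Existence is the longest step.
A covering lemma selects a thin bundle of orbits, the densities of test
functions supported there are passed to a weak limit in $H^{-1}$, and a
cut-off estimate shows that this limit is not zero.

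We need none of these steps. The reason is that, on every orbit,
$x\cdot v$ has the same sign as the sine of the radial angle measured from
the pericenter. If the gravitational field of a trial function is tested
against the vector field $x$, all orbits therefore contribute with the same
sign, and there is no cancellation to exclude.

\subsection{The linearized system}

The Vlasov--Poisson system with an external potential reads
\[
\partial_t f+v\cdot\nabla_x f-\nabla_x(U_f+U_{\rm ext})\cdot\nabla_v f=0,
\qquad U_f=-|\cdot|^{-1}*\int f\di v ,
\]
where $x,v\in\R^3$. We fix a radial steady state $f_0$ with density
$\rho_0$, and write $r=|x|$, $v_r=x\cdot v/r$, $U=U_{f_0}+U_{\rm ext}$ and
$E=|v|^2/2+U(r)$.

\begin{assumption}\label{ass}~
\begin{enumerate}
\item $U_{\rm ext}\in C^2(\R^3)$ is radial, nondecreasing and subharmonic,
with limit $0$ at infinity. It may vanish identically.
\item $f_0=\phi(E)$, where $\phi$ is continuous on $[U(0),\infty)$ and zero
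on $[E_0,\infty)$, with $U(0)<E_0<0$.
\item $\phi$ is differentiable on $(U(0),E_0)$, and $\phi'<0$ there.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{MRV}. There, continuity of $\phi$ is
stated in the abstract and used, up to the endpoints, in the proof of
Proposition 3.1. Integrability of $\phi'(E)$, which is assumed there,
follows from \eqref{eq:moments} below.

Let $\Omega_0=\{E<E_0\}$, a bounded set, and define $R_0$ by $U(R_0)=E_0$.
Let $\cH$ be the space of rotation invariant functions in $L^2(\Omega_0)$,
extended by zero, with inner product antilinear in the first slot. Put
$\psi=|\phi'(E)|^{1/2}$. If $\psi u$ is the part of a perturbation that is
odd in $v$, the linearized equation is $\partial_t^2u=-\cA u$, where
\[
\cA=\cA_0-\cB,\qquad \cA_0=-\cL^2,\qquad
\cL=v\cdot\nabla_x-\nabla U\cdot\nabla_v .
\]
The interaction is given by the quadratic forms
$\ip{u}{\cB u}=\ip{\cL u}{K\cL u}$ and
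\[
\ip{f}{Kf}=\iint\frac{\overline{\mu f(x)}\,\mu f(y)}{|x-y|}\di x\di y,
\qquad \mu f=\int\psi f\di v .
\]
Thus $\cA$ is the radial Antonov operator, written
$\tilde\cA_{\rm rad}$ in \cite{MRV}.

\subsection{Orbits and their frequencies}

By Newton's theorem, $U_{f_0}'(r)=M(r)/r^2$, where $M(r)$ is the mass of
$\rho_0$ in $B(0,r)$. Hence $U$ is increasing, $\rho_0$ is continuous and
nonincreasing, and $U\in C^2(\R^3)$. Since $M(r)/r^3$ is nonincreasing, the
continuous positive function
\[
q:=U''+3U'/r=\Delta U+U'/r
\]
satisfies
\begin{equation}\label{eq:q}
q\ge4\pi\rho_0+\kappa\quad\text{on }[0,R_0],
\qquad \kappa:=M(R_0)/R_0^3>0 .
\end{equation}

A particle with angular momentum $L=|x\wedge v|>0$ obeys
$\ddot r=-V_L'(r)$, where $V_L=U+L^2/(2r^2)$. As $(r^3V_L')'=r^3q>0$, the
only critical point of $V_L$ is its minimum $r_*$. Outside a null subset of
$\Omega_0$, the radius thus oscillates between turning points
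$0<r_-<r_*<r_+<R_0$, with period $T$ and frequency $\omega=2\pi/T$. These
are functions of $(E,L)$, and ``orbit'' will mean such a radial motion
unless it is called circular.

Let $\tau\in\R/T\mathbb Z$ be the time since the passage through $r_-$. The
map $v\mapsto-v$ becomes $\tau\mapsto-\tau$. For rotation invariant
integrands,
\[
\di x\di v=8\pi^2L\di L\di r\di v_r=8\pi^2L\di L\di E\di\tau .
\]
So in an integral over $\Omega_0$ a function may be replaced by its average
over each orbit. As in \cite{HRS,MRV}, $\cL$ is the skew-adjoint operator
$\partial_\tau$. Its domain $D(\cL)$ consists of those $u\in\cH$ that are in
$H^1(\R/T\mathbb Z)$ on almost every orbit and have $\partial_\tau u\in\cH$.

The circular orbit of radius $r$ has energy $U+rU'/2$ and frequency
$\sqrt{q(r)}$. The radii of the circular orbits in the support of $f_0$
form the compact set
\[
\mathcal C=\{r\ge0 : U(r)+rU'(r)/2\le E_0\}\subset[0,R_0],
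\]
where $r=0$ is the particle at rest in the center.

\subsection{Main results}

The following two statements are Theorems 1.1 and 1.2 of \cite{MRV}, the
first in the precise form of Proposition 3.1 of that paper.
Assumption~\ref{ass} is in force throughout.

\begin{theorem}\label{thm:trace}
$K$ is trace class. The interaction is relatively trace class, in the sense
that $(\cA_0+1)^{-1/2}\cB(\cA_0+1)^{-1/2}$ and
$(\cA+i)^{-1}-(\cA_0+i)^{-1}$ are trace class. The absolutely continuous
parts of $\cA$ and $\cA_0$ are unitarily equivalent.
\end{theorem}

To state the second theorem, we set
\[
\omega_*=\inf_{\Omega_0}\omega,\qquad W=1-\frac{\omega_*^2}{\omega^2},\qquad
\rho_*(x)=\int\frac{|\phi'(E)|}{W}\di v ,
\]
with the convention $1/0=+\infty$. Let $N$ be the number of eigenvalues of
$\cA$ in the gap $(0,\omega_*^2)$, with multiplicity. The eigenvalue $0$,
which belongs to the functions of $(E,L)$, is not counted.

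\begin{theorem}\label{thm:ev}~
\begin{enumerate}
\item If $\norm{|x|^{-1}\rho_*}_{L^1}\le m\in\N$, then $N\le m-1$.
\item Suppose that $\rho_*\notin L^1$ and that $\omega_*$ is not attained at
the circular orbits, that is, $\omega_*^2\notin q(\mathcal C)$. Then $\cA$
has an eigenvalue in $(0,\omega_*^2)$ with an eigenfunction odd in $v$.
\end{enumerate}
\end{theorem}

Part (2) will follow from a quantitative criterion,
Proposition~\ref{prop:exist}, which makes no hypothesis on circular orbits.
We also recover the application to polytropes, starting from the same lower
bound on $\omega$ as \cite[Section 5]{MRV}.

\begin{corollary}\label{cor}
Let $\phi(E)=(E_0-E)_+^n$ with $n>0$. If
$\omega-\omega_*\ge c\,(E_0-E+L^2)$ on $\Omega_0$ for some $c>0$, then
$|x|^{-1}\rho_*\in L^1$, and so $N$ is finite.
\end{corollary}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} contains two lemmas, one on orbits and one on the
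interaction, and deduces Antonov's bound. Theorem~\ref{thm:trace} is proved
in Section~\ref{sec:ess}, Theorem~\ref{thm:ev} in Section~\ref{sec:ev}, and
Corollary~\ref{cor} in Section~\ref{sec:poly}. No result of \cite{MRV} is
used. The only spectral input beyond the spectral theorem is the pair of
theorems of Weyl and Kuroda--Birman, stated in Section~\ref{sec:ess}.

\section{Preliminaries}\label{sec:prelim}

Along an orbit, $w:=x\cdot v=r\dot r$ satisfies $\dot w=2E-2U-rU'$, and
therefore
\begin{equation}\label{eq:w}
\ddot w=-q(r)\,w,\qquad w>0\ \text{ on }(0,T/2),\qquad w(0)=w(T/2)=0 .
\end{equation}
This equation underlies the classical proof of Antonov's bound
\cite{KS,LMR}, which we repeat below. It also supplies all the information
we need on $\omega$.

\begin{lemma}\label{lem:orbit}
On each orbit,
\begin{enumerate}
\item $\omega^2=q(\xi)$ for some $\xi\in[r_-,r_+]$. In particular
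$\kappa\le\omega^2\le\max_{[0,R_0]}q$.
\item $\int_0^{T/2}|\dot y|^2\di\tau\ge\int_0^{T/2}q|y|^2\di\tau$ for all
$y\in H^1_0(0,T/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:w} by $\sin\omega\tau$ and integrating by parts twice
gives $\int_0^{T/2}(q-\omega^2)\,w\sin\omega\tau\di\tau=0$. Since
$w\sin\omega\tau>0$ on $(0,T/2)$, (1) follows. For $y\in C_c^\infty(0,T/2)$,
one integration by parts gives
$\int(|\dot y|^2-q|y|^2)=\int|\dot y-y\dot w/w|^2$, and (2) follows by
density.
\end{proof}

Next, $\phi$ is absolutely continuous by Assumption~\ref{ass}. Integration
by parts in $|v|$ yields
\begin{equation}\label{eq:moments}
\int\psi^2\di v=4\pi\int_0^\infty\phi\bigl(U+\tfrac12p^2\bigr)\di p\le C,
\qquad \int v_r^2\,\psi^2\di v=\rho_0 .
\end{equation}
In particular, $\psi^2$ and $\psi^2/|x|$ are integrable on $\Omega_0$.
We define
\[
\chi_s=\psi\,\mathbf 1_{\{|x|<s\}}\in\cH,\qquad Ju=\int v_r\,\psi u\di v .
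\]
The expression of $\cB$ through the current $Ju$ is well known
\cite{HRS,Kunze}.

\begin{lemma}\label{lem:shell}
For $f\in\cH$ and $u\in D(\cL)$,
\begin{align}
\ip{f}{Kf}&=\int_0^\infty|\ip{\chi_s}{f}|^2\,\frac{\di s}{s^2},
\label{eq:K}\\
\ip{u}{\cB u}&=4\pi\int|Ju|^2\di x\le4\pi\int_{\Omega_0}\rho_0|u|^2 .
\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
By Newton's theorem, the average of $|x-y|^{-1}$ over the directions of $y$
is
\[
\frac1{\max(|x|,|y|)}
=\int_0^\infty\mathbf 1_{\{|x|<s\}}\mathbf 1_{\{|y|<s\}}\,\frac{\di s}{s^2}.
\]
As $\mu f$ is radial, this gives \eqref{eq:K}.

Take a real $\eta\in C_c^\infty(0,\infty)$ and let
$g=\psi\int_{|x|}^\infty\eta(s)\di s$. Since $\psi$ is constant on orbits,
$g\in D(\cL)$ and $\cL g=-\psi v_r\eta(|x|)$. Hence
\[
\int_0^\infty\eta(s)\ip{\chi_s}{\cL u}\di s=\ip{g}{\cL u}=-\ip{\cL g}{u}
=\int_0^\infty\eta(s)\,4\pi s^2Ju(s)\di s .
\]
So $\ip{\chi_s}{\cL u}=4\pi s^2Ju(s)$ for almost every $s$, and \eqref{eq:K}
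gives the equality in \eqref{eq:B}. The inequality is Cauchy--Schwarz in
$v$, combined with \eqref{eq:moments}.
\end{proof}

It follows that $\cB=4\pi J^*J$ is bounded, and that $\cA$ is self-adjoint
on the domain of $\cA_0$. As $J$ vanishes on functions even in $v$, the even
and odd subspaces reduce $\cA$, and $\cA=\cA_0$ on the even one. On each
orbit $\cA_0$ has the eigenvalues $k^2\omega^2$, $k=0,1,\dots$, so it has no
spectrum in $(0,\omega_*^2)$. Eigenfunctions of $\cA$ in the gap are
therefore odd.

An odd $u\in D(\cL)$ vanishes at $\tau=0$ and $\tau=T/2$ on almost every
orbit. Wirtinger's inequality on each half orbit gives
\begin{equation}\label{eq:wirt}
\norm{u}\le\norm{\omega^{-1}\cL u}\qquad(u\text{ odd}).
\end{equation}

\begin{proposition}[Antonov's bound]\label{prop:ant}
$\cA\ge\kappa>0$ on the odd subspace.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orbit}(2), \eqref{eq:B} and \eqref{eq:q},
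$\ip{u}{\cA u}\ge\int_{\Omega_0}(q-4\pi\rho_0)|u|^2\ge\kappa\norm{u}^2$.
\end{proof}

\section{Essential spectrum}\label{sec:ess}

We use two standard facts about self-adjoint operators $H$ and $H_0$. If
$(H+i)^{-1}-(H_0+i)^{-1}$ is compact, they have the same essential spectrum
(Weyl, \cite[Theorem XIII.14]{RS}). If it is trace class, the wave operators
exist and are complete, so the absolutely continuous parts are unitarily
equivalent (Kuroda--Birman, \cite[Theorem XI.9]{RS}). The trace below is the
one computed in \cite{MRV} from the diagonal of the kernel.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By \eqref{eq:K}, $K\ge0$. Summing \eqref{eq:K} over an orthonormal basis
gives
\[
\Tr K=\int_0^\infty\norm{\chi_s}^2\,\frac{\di s}{s^2}
=\int_{\Omega_0}\frac{|\phi'(E)|}{|x|}<\infty .
\]
Hence $X^*\cB Y=(\cL X)^*K(\cL Y)$ is trace class whenever $X$, $Y$, $\cL X$
and $\cL Y$ are bounded. This applies to $X=Y=(\cA_0+1)^{-1/2}$, and to
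$X^*=Y=G_0:=(\cA_0+i)^{-1}$. With $G=(\cA+i)^{-1}$, the resolvent identity
gives $G-G_0=(1+G\cB)\,G_0\cB G_0$, which is thus trace class. The
Kuroda--Birman theorem completes the proof.
\end{proof}

On the odd subspace $\cA_0\ge\omega_*^2$, by \eqref{eq:wirt}. Weyl's theorem
then shows that the spectrum of $\cA$ on this subspace is discrete below
$\omega_*^2$.

\section{Eigenvalues}\label{sec:ev}

We begin with the counting bound. It is the Birman--Schwinger trace bound of
\cite{MRV}, obtained here directly from the eigenfunctions.

\begin{proof}[Proof of Theorem~\ref{thm:ev}(1)]
By hypothesis, $W>0$ almost everywhere and $W^{-1/2}\chi_s\in\cH$ for every
$s$. Let $V$ be the span of $k\ge1$ orthonormal eigenfunctions with
eigenvalues in the gap. A nonzero $u\in V$ is odd and satisfies
$\ip{u}{\cA u}<\omega_*^2\norm u^2$. So, by \eqref{eq:wirt},
\[
0<\norm{W^{1/2}\cL u}^2\le\norm{\cL u}^2-\omega_*^2\norm{u}^2<\ip{u}{\cB u}.
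\]
Choose a basis $u_1,\dots,u_k$ of $V$ for which the functions
$e_j=W^{1/2}\cL u_j$ are orthonormal. By \eqref{eq:K} and Bessel's
inequality,
\begin{align*}
k<\sum_{j=1}^k\ip{u_j}{\cB u_j}
&=\int_0^\infty\sum_{j=1}^k|\ip{W^{-1/2}\chi_s}{e_j}|^2\,\frac{\di s}{s^2}\\
&\le\int_0^\infty\norm{W^{-1/2}\chi_s}^2\,\frac{\di s}{s^2}
=\norm{|x|^{-1}\rho_*}_{L^1}\le m .\qedhere
\end{align*}
\end{proof}

We turn to existence.

\begin{proposition}\label{prop:exist}
$\cA$ has an eigenvalue in $(0,\omega_*^2)$, with an odd eigenfunction, as
soon as
\begin{equation}\label{eq:crit}
\int_{\Omega_0}\frac{|\phi'(E)|}{W}\,(r_+^2-r_-^2)^2\di x\di v
>\frac{\pi^4R_0^5}{10}.
\end{equation}
The integral is allowed to be infinite.
\end{proposition}

The only input is a lower bound on one Fourier coefficient.

\begin{lemma}\label{lem:a}
The orbit average $a(E,L)$ of $w\sin\omega\tau$ satisfies
$a\ge\omega\,(r_+^2-r_-^2)/\pi^2$.
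\end{lemma}

The proof of the lemma follows that of the proposition. Our trial function
is the one familiar from rank-one perturbations, namely the free resolvent
applied to the coupling vector $\psi w$, of which we keep only the lowest
mode. The lowest mode is also what is used in \cite{MRV}, there localized to
a bundle of orbits.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For $\lambda<\omega_*^2$, put
\[
u=\frac{\psi\,a\sin\omega\tau}{\omega^2-\lambda},\qquad
I=\int_{\Omega_0}\frac{\psi^2a^2}{\omega^2-\lambda}.
\]
Since $a$ and $\omega$ are bounded, $I$ is finite and $u$ is an odd function
in the domain of $\cA_0$, with $\cA_0u=\omega^2u$. Averaging over orbits
gives
\[
\ip{u}{(\cA_0-\lambda)u}=\frac I2,\qquad
\int|x|\,Ju\di x=\int_{\Omega_0}\psi wu=I .
\]
By Cauchy--Schwarz on $B(0,R_0)$ and \eqref{eq:B}, the second identity
implies $I^2\le\frac15R_0^5\ip{u}{\cB u}$. Therefore
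\[
\ip{u}{(\cA-\lambda)u}\le\frac I2-\frac{5I^2}{R_0^5},
\]
which is negative if $I>R_0^5/10$. By Lemma~\ref{lem:a}, monotone
convergence and \eqref{eq:crit}, this is the case for $\lambda$ close to
$\omega_*^2$. Then $\cA$ has spectrum below $\omega_*^2$ on the odd
subspace. That spectrum is discrete by Section~\ref{sec:ess}, and positive
by Proposition~\ref{prop:ant}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:a}]
By \eqref{eq:w}, $w$ is concave on $[0,T/2]$. The function
$w(\tau)+w(T/2-\tau)$ is concave and symmetric about $T/4$. It is therefore
nondecreasing on $[0,T/4]$, as is $\sin\omega\tau$. For two nondecreasing
functions, the mean of the product is at least the product of the means
(Chebyshev's inequality). Since $w=r\dot r$, we obtain
\[
a=\frac2T\int_0^{T/2}w\sin\omega\tau\di\tau
\ge\frac2\pi\cdot\frac2T\int_0^{T/2}w\di\tau
=\frac{\omega}{\pi^2}\,(r_+^2-r_-^2).\qedhere
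\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ev}(2)]
By compactness, there are $\delta,\epsilon>0$ such that
$|q-\omega_*^2|\ge\delta$ at all points of $[0,R_0]$ within distance
$\epsilon$ of $\mathcal C$. The interval $[r_-,r_+]$ of any orbit contains
the point $r_*\in\mathcal C$. So if $r_+-r_-\le\epsilon$, then
Lemma~\ref{lem:orbit}(1) gives $\omega^2-\omega_*^2\ge\delta$. On these
orbits $1/W$ is bounded, and $|\phi'(E)|/W$ is integrable.

As $\rho_*\notin L^1$, the integral of $|\phi'(E)|/W$ over the remaining
orbits is infinite. On those, $r_+^2-r_-^2\ge\epsilon^2$. The left side of
\eqref{eq:crit} is thus infinite, and Proposition~\ref{prop:exist} applies.
\end{proof}

\section{Polytropes}\label{sec:poly}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $s\in(0,1)$ with $s>1-n$. From
$E_0-E+L^2\ge(E_0-E)^{1-s}L^{2s}$ we get
\[
|\phi'(E)|/W\le C\,(E_0-E)^{n+s-2}L^{-2s}.
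\]
Write $L=r|v|\sin\vartheta$, where $\vartheta$ is the angle between $x$ and
$v$. The integral $\int_0^\pi\sin^{1-2s}\vartheta\di\vartheta$ is finite.
Changing variables from $|v|$ to $E$, we find for $r<R_0$
\[
\rho_*(r)\le\frac{C}{r^{2s}}\int_{U(r)}^{E_0}
\bigl(E-U(r)\bigr)^{\frac12-s}(E_0-E)^{n+s-2}\di E
=\frac{C'}{r^{2s}}\bigl(E_0-U(r)\bigr)^{n-\frac12}.
\]
Since $s<1$, $n>0$ and $U'(R_0)>0$, the function $r\rho_*(r)$ is integrable
on $(0,R_0)$. Now apply Theorem~\ref{thm:ev}(1).
\end{proof}

\end{document}
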